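\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,text={16.5cm,25.2cm},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Essential surfaces and uniform foliations]{Essential surfaces and uniform foliations: a short proof of Lema's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lema proved that if a uniform foliation of a compact $3$-manifold has Reeb components, then every essential closed surface of positive genus meets one of them. We give a short proof in which the surface is never put in general position and no singular foliation is studied. If the surface avoided the Reeb components, its universal cover would map equivariantly to a $1$-manifold with bounded fibers. An elementary argument in the plane shows that no such map exists.
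\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian $3$-manifold with a codimension one foliation $\mathcal{F}$, and write $\widetilde{\mathcal{F}}$ for the lift of $\mathcal{F}$ to the universal cover $\widetilde{M}$. One calls $\mathcal{F}$ \emph{uniform} when the Hausdorff distance between two leaves of $\widetilde{\mathcal{F}}$ is always finite.

Fenley and Potrie \cite[Question 1]{FP21} asked whether a uniform foliation has to be Reebless when $\pi_1(M)$ is infinite. Lema \cite{Lem23} gave counterexamples, and his main theorem \cite[Theorem 1.3]{Lem23} restricts the position of the Reeb components in any counterexample. The purpose of this note is to give a simpler proof of that theorem:

\begin{thm}[Lema]
\label{thm:main}
Let $\mathcal{F}$ be a uniform foliation with Reeb components on a compact $3$-manifold $M$. If $\Sigma$ is a closed surface with $\chi(\Sigma)\leq 0$ and $i:\Sigma\to M$ is a continuous map which is injective on fundamental groups, then $i(\Sigma)$ meets a Reeb component.
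\end{thm}

The original statement concerns immersed surfaces of genus $g\geq 1$, and is contained in this one. The existence of a Reeb component is the standing assumption of \cite[Section 5]{Lem23}. It cannot be dropped, as the fibration of $\mathbb{T}^3$ by tori shows.

The only earlier proof known to us is Lema's. It perturbs $i$ into general position, classifies the closed graphs of the resulting singular foliation, and uses vanishing cycles to exclude holonomy on each of their sides. It then applies the Poincar\'e--Bendixson theorem, and ends with a limiting argument which produces a closed curve enclosing maximal area.

We leave $i$ as it is. Suppose that its image avoids the Reeb components. Their complement is Reebless, so by Novikov's theorem the leaf space of the universal cover \emph{of the complement} is a $1$-manifold. The plane $\widetilde{\Sigma}$ maps to this $1$-manifold, and uniformity makes the fibers compact. By the intermediate value theorem and a classical separation lemma, each point of the plane is surrounded by a component of a fiber. Finitely many components suffice up to deck transformations, but none of them can surround the one of largest diameter. General position and Poincar\'e--Bendixson theory remain only inside Novikov's theorem, on which both proofs depend. It is the one substantial result that we quote.

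Several ideas are borrowed. Lemma \ref{lemma:bounded} and its argument are due to Fenley and Potrie, and Lemma \ref{lemma:separation} is classical; we prove both. Reaching a contradiction by enclosing a largest curve in a larger one is the idea of \cite[Lemma 5.3]{Lem23}, although here the maximum is taken over a finite set. Studying a function through the components of its fibers goes back to Reeb and Kronrod. Finally, Proposition \ref{prop:fiber} is an equivariant relative of the classical fact that the plane has infinite Urysohn $1$-width.

\section{Preliminaries}

\subsection{Foliations on $3$-manifolds}

Surfaces and $3$-manifolds are connected. Foliations have codimension one and class $C^{\infty,0+}$, and each boundary component of the manifold is either a leaf or transverse to the foliation. Transversals are understood in the topological sense: the transverse coordinate of a foliation chart is locally strictly monotone along them (see \cite{KR16} for a comparison with smooth transversals).

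Foliate $D^2\times\mathbb{R}$ by its boundary cylinder and the graphs
\begin{equation}
\label{eq:reeb}
z=c+\frac{1}{1-|w|^2},\qquad |w|<1,\quad c\in\mathbb{R}.
\end{equation}
The quotient by $z\mapsto z+1$ is a foliated solid torus. If $\mathcal{F}$ is oriented and cooriented, a \emph{Reeb component} is a union of leaves which is homeomorphic, with its foliation, to this model. As in \cite{FP21,Lem23}, quotients are allowed in general: the Reeb components of $\mathcal{F}$ are the images of those in the finite cover which orients and coorients $\mathcal{F}$.

We need Novikov's theorem \cite{Nov65} in the following form. See \cite{Sol84} for foliations of low regularity, and \cite[Theorem 9.1.4]{CC03} for a textbook account.

\begin{thm}[Novikov]
\label{thm:novikov}
An oriented and cooriented foliation without Reeb components on a compact $3$-manifold $N$ has no null-homotopic closed transversal.
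\end{thm}

By a \emph{$1$-manifold} we mean a space, not necessarily Hausdorff, in which every point has an open neighborhood homeomorphic to an interval. Points of such a space are closed.

Recall the standard consequence of Theorem \ref{thm:novikov}: \emph{the leaf space $\mathcal{L}$ of the universal cover $\widetilde{N}$ is a $1$-manifold.} Indeed, a transverse arc in $\widetilde{N}$ meeting a leaf twice could be closed up along that leaf and perturbed to a closed transversal. So the transverse interval of each foliation chart injects into $\mathcal{L}$. Since the projection $\widetilde{N}\to\mathcal{L}$ is open, these injections are open embeddings.

\begin{rem}
Novikov's results are often stated for closed manifolds only, so we recall why boundary is harmless. If $\partial N$ consists of leaves, any Reeb component of the double $DN$ lies in one of the two halves, because it has no compact interior leaf. This case is enough when $M$ is closed.

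If there is transverse boundary, one quotes the two steps of Novikov's theorem separately (see \cite[Chapter 9]{CC03}). First, a null-homotopic closed transversal yields a vanishing cycle in $N$. This is a transverse family of leafwise loops $\sigma_t$, $0\leq t\leq 1$, which are null-homotopic in their leaves exactly when $t>0$. It remains a vanishing cycle in $DN$, which retracts to $N$ leafwise. Second, a vanishing cycle in the closed manifold $DN$ lies in a Reeb component $R$, with $\sigma_0\subset\partial R$. Given a point of a planar leaf of $R$, the loops $\sigma_t$ in that leaf with $t$ small wind around it. They contract leafwise within $N$, so $R\subset N$.
\end{rem}

\subsection{Separation in the plane}

\begin{defn}
A compact set $K\subset\mathbb{R}^2$ \emph{surrounds} a point $x$ if $x$ belongs to a bounded component of $\mathbb{R}^2\setminus K$. Equivalently, $x\notin K$ and every path from $x$ to $\infty$ in $S^2=\mathbb{R}^2\cup\{\infty\}$ meets $K$.
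\end{defn}

The points surrounded by $K$ form an open set. The next fact can be found in \cite[Chapter V]{New51}.

\begin{lemma}
\label{lemma:separation}
If $K$ surrounds $x$, then so does some connected compact subset of $K$.
\end{lemma}

\begin{proof}
Paths are compact, so the intersection of a chain of compact sets surrounding $x$ still surrounds $x$. By Zorn's lemma we may assume that $K$ is minimal. Suppose that $K$ is the disjoint union of two nonempty compact sets $A$ and $B$. Neither surrounds $x$, so the nonzero class $[x]-[\infty]$ is killed by the second arrow of the Mayer--Vietoris sequence
\[
0=H_1(S^2)\longrightarrow H_0(S^2\setminus K)\longrightarrow H_0(S^2\setminus A)\oplus H_0(S^2\setminus B).
\]
This contradicts exactness.
\end{proof}

\section{Two remarks on Reeb components}

Throughout this section $\mathcal{F}$ is an oriented and cooriented foliation of a compact $3$-manifold $M$. The first remark is \cite[Lemma 3.1]{FP21}.

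\begin{lemma}
\label{lemma:bounded}
If $\mathcal{F}$ is uniform and has a Reeb component $R$, then each leaf of $\widetilde{\mathcal{F}}$ lies in a compact subset of $\widetilde{M}$.
\end{lemma}

\begin{proof}
Let $\widetilde{R}$ be a component of the preimage of $R$ in $\widetilde{M}$. It is enough to show that $\widetilde{R}$ is compact, since every leaf lies within a finite distance of the leaf $\partial\widetilde{R}$.

If it is not compact, then $\widetilde{R}$ is the model $D^2\times\mathbb{R}$, and some deck transformation $\gamma$ of $\widetilde{M}$ acts on it by $z\mapsto z+1$. Put $Q=D^2\times[0,1]$. The leaf $P$ given by $c=0$ in \eqref{eq:reeb} lies in $\bigcup_{m\geq 0}\gamma^mQ$. For $q\in\partial\widetilde{R}$, proper discontinuity gives
\[
d(\gamma^{-n}q,P)\ \geq\ \inf_{m\geq n}d(q,\gamma^mQ)\longrightarrow\infty\qquad\text{as }n\to\infty.
\]
Thus the leaves $\partial\widetilde{R}$ and $P$ are at infinite Hausdorff distance, contrary to uniformity.
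\end{proof}

The second remark is also well known. It allows us to cut the Reeb components out of $M$.

\begin{lemma}
\label{lemma:finite}
There are only finitely many Reeb components.
\end{lemma}

\begin{proof}
Choose finitely many compact transverse arcs which together meet every leaf. Along the boundary of a Reeb component the coorientation points always inwards or always outwards, so a transverse arc cannot both enter and leave it. Hence the interior of each Reeb component contains an endpoint of one of our arcs. These interiors are pairwise disjoint, because each is connected and contains no compact leaf.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The main step is a statement about continuous maps, with no reference to foliations.

\begin{prop}
\label{prop:fiber}
Let $X$ be the Euclidean or hyperbolic plane, and let $\Gamma$ be a cocompact group of isometries of $X$ which also acts on a $1$-manifold $\mathcal{L}$. Then every continuous equivariant map $\phi:X\to\mathcal{L}$ has an unbounded fiber.
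\end{prop}

\begin{proof}
Suppose that all fibers are bounded. They are then compact, as points of $\mathcal{L}$ are closed. Call a connected component of a fiber a \emph{level}. The levels are compact, they partition $X$, and $\Gamma$ permutes them.

\smallskip
\emph{Every point $x\in X$ is surrounded by a level.} Identify an open neighborhood $J$ of $\phi(x)$ with an interval of $\mathbb{R}$, so that $\phi(x)=0$. The compact set $\phi^{-1}(0)$ has a compact neighborhood $W\subset\phi^{-1}(J)$. On $W$ the map $\phi$ is a continuous real function, and it does not vanish on $\partial W$. Choose $\varepsilon>0$ with $|\phi|>\varepsilon$ on $\partial W$. By the intermediate value theorem, a path from $x$ to $\infty$ meets the compact set
\[
K=\{y\in W:|\phi(y)|=\varepsilon\}
\]
before it first reaches $\partial W$. So $K$ surrounds $x$, and by Lemma \ref{lemma:separation} so does a connected compact set $K'\subset K$. On $K'$ the function $\phi$ is constant, equal to $\varepsilon$ or to $-\varepsilon$. Therefore $K'$ lies in a level which does not contain $x$, and this level surrounds $x$.

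\smallskip
\emph{This is impossible.} Take a compact set $D$ with $\Gamma D=X$. Being surrounded by a given level is an open condition, so there are levels $C_1,\dots,C_k$ such that every point of $D$ is surrounded by one of them. Number them so that $C_1$ has the largest diameter, and pick $a,b\in C_1$ with $d(a,b)=\operatorname{diam}C_1$.

Some translate $C=\gamma C_j$ surrounds $a$. Since $a\notin C$, the levels $C$ and $C_1$ are distinct, hence disjoint. As $C_1$ is connected, $C$ surrounds $b$ as well. Extend the segment $[a,b]$ to a complete geodesic. The ray beyond $a$ and the ray beyond $b$ must both meet $C$, and so
\[
\operatorname{diam}C_j=\operatorname{diam}C>d(a,b)=\operatorname{diam}C_1.
\]
This contradicts the choice of $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $i(\Sigma)$ is disjoint from the union $\mathcal{R}$ of the Reeb components. Replace $M$ by the finite cover which orients and coorients $\mathcal{F}$, and $\Sigma$ by a finite cover on which $i$ lifts. All our assumptions persist. Give $\Sigma$ a flat or hyperbolic metric, and write $\Sigma=X/\Gamma$ with $\Gamma=\pi_1(\Sigma)$.

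Let $N$ be the closure of the component of $M\setminus\mathcal{R}$ which contains $i(\Sigma)$. By Lemma \ref{lemma:finite}, $N$ is a compact $3$-manifold, bounded by torus leaves and components of $\partial M$. It contains no Reeb component. By Theorem \ref{thm:novikov}, the leaf space $\mathcal{L}$ of its universal cover $\widetilde{N}$ is a $1$-manifold. Lift the maps $\Sigma\to N\hookrightarrow M$ to the universal covers:
\[
X\xrightarrow{\ f\ }\widetilde{N}\xrightarrow{\ h\ }\widetilde{M}.
\]
Let $\phi:X\to\mathcal{L}$ send $x$ to the leaf through $f(x)$. This map is continuous, and it is equivariant when $\Gamma$ acts on $\mathcal{L}$ through $\pi_1(N)$.

Fix a compact set $D\subset X$ with $\Gamma D=X$, and let $L$ be a leaf in $\widetilde{N}$. Its image $h(L)$ lies in a leaf of $\widetilde{\mathcal{F}}$, and hence in a compact set $B\subset\widetilde{M}$ by Lemma \ref{lemma:bounded}. If a translate $\gamma D$ meets $f^{-1}(L)$, then $i_*(\gamma)\,h(f(D))$ meets $B$. This happens for only finitely many $\gamma\in\Gamma$, because $i_*$ is injective and $\pi_1(M)$ acts properly discontinuously. So $f^{-1}(L)$, which is the fiber of $\phi$ over $L$, is bounded. As $L$ was arbitrary, this contradicts Proposition \ref{prop:fiber}.
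\end{proof}

\begin{rem}
Uniformity entered only through Lemma \ref{lemma:bounded}. For an arbitrary foliation, the same proof shows that if $i$ is $\pi_1$-injective and avoids the Reeb components, then the lifted surface meets some leaf of $\widetilde{\mathcal{F}}$ in an unbounded set. The argument says nothing about surfaces which do cross the Reeb components. In particular it does not decide \cite[Question 3.4]{Lem23}, which asks whether uniform foliations of irreducible $3$-manifolds with infinite fundamental group are Reebless.
\end{rem}

\end{document}
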